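\documentclass[12pt]{amsart}
\usepackage[top=80pt,bottom=80pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title[Globally hypoelliptic abelian actions: a short proof]{Abelian actions with globally hypoelliptic orbitwise laplacian: A short proof of Sandfeldt's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Consider a locally free $\R^{k}$-action on a closed $d$-manifold $M$ whose orbitwise laplacian is globally hypoelliptic. Sandfeldt proved that it is smoothly conjugate to a translation action on a nilmanifold if (i) $M$ is a nilmanifold, (ii) $b_{1}(M)\geq d-1$, or (iii) $k\geq d-1$. We give a short, self-contained proof. One identity for the laplacian shows that every map from $M$ to a nilmanifold is homotopic to an equivariant map. Applied to the identity map, this proves (i). Applied to the Albanese map, it reduces (ii) and (iii) to (i). We also deduce the Greenfield-Wallach conjecture on nilmanifolds without the representation theory of nilpotent groups.
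\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented manifold of dimension $d\geq1$, and all maps, forms and actions are smooth. Integration makes each $d$-form a distribution on $M$, and the distributions obtained in this way are called \emph{smooth}. A differential operator $L$ on $C^{\infty}(M)$, with transpose $L'$, is \emph{globally hypoelliptic} if a distribution $D$ is smooth whenever $L'D$ is smooth. The basic example is a constant vector field $\mathbf{v}$ on $\T^{d}=\R^{d}/\Z^{d}$ that is \emph{diophantine}: there are $c,\tau>0$ such that $|\mathbf{v}\cdot\mathbf{n}|\geq c\norm{\mathbf{n}}^{-\tau}$ for all non-zero $\mathbf{n}\in\Z^{d}$. The conjecture of S.~Greenfield and N.~Wallach \cite{GW} predicts that, up to smooth conjugacy, no other vector field is globally hypoelliptic.

On tori the conjecture is a theorem of W.~Chen and M.~Y.~Chi \cite{CC}. Their argument also shows, on any $M$, that a globally hypoelliptic vector field $X$ is \emph{cohomology free}: every smooth function is a constant plus $Xu$ for some smooth $u$ (see \cite{Forni}). F.~Rodriguez Hertz and J.~Rodriguez Hertz \cite{RHRH} proved that a cohomology free flow fibers over a linear flow on a torus whose dimension is the first Betti number $b_{1}(M)$. This was the starting point for the work of G.~Forni \cite{Forni} and A.~Kocsard \cite{Kocsard} in dimension three. L.~Flaminio and G.~Forni \cite{FF} verified the conjecture for homogeneous flows on nilmanifolds, and S.~Sandfeldt removed the assumption of homogeneity.

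\begin{mainTheorem}[Sandfeldt \cite{S}]\label{ThmA}
If $X$ is a globally hypoelliptic vector field on a compact nilmanifold, then the nilmanifold is a torus and $X$ is smoothly conjugate to a constant diophantine vector field.
\end{mainTheorem}

Theorem \ref{ThmA} is derived from a result about actions of any rank. If an action $\alpha$ of $\R^{k}$ on $M$ has generators $X_{1},\dots,X_{k}$, its \emph{orbitwise laplacian} is
\[
\Delta=-(X_{1}^{2}+\dots+X_{k}^{2}),
\]
and $\alpha$ is called GH when $\Delta$ is globally hypoelliptic. D.~Damjanovi\'c \cite{D} found GH actions on $2$-step nilmanifolds. With J.~Tanis and Z.~J.~Wang \cite{DTW} she conjectured that translation actions on nilmanifolds account for all homogeneous GH actions. The main theorem of \cite{S} is the following, where $H^{g}$ is the Heisenberg group of dimension $2g+1$ for $g\geq1$ and $H^{0}$ is trivial.

\begin{mainTheorem}[Sandfeldt \cite{S}]\label{ThmB}
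A locally free {\rm GH} action of $\R^{k}$ on $M$ is smoothly conjugate to a translation action on a compact nilmanifold $\Gamma\backslash G$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $M$ is a nilmanifold;
\item $b_{1}(M)\geq d-1$, and then $G\cong H^{g}\times\R^{n}$ for some $g,n\geq0$;
\item $k\geq d-1$, and then $G\cong H^{1}\times\R^{d-3}$ or $G\cong\R^{d}$.
\end{enumerate}
\end{mainTheorem}

The purpose of this paper is to give simpler proofs of both theorems. In \cite{S} the three cases are treated separately, after a Hodge decomposition of the cochain complex of $\alpha$. Case (i) passes from infinitesimal cocycles to group-valued ones and proves that the latter are rigid. Cases (ii) and (iii) each solve further cohomological equations to make $M$ a homogeneous space of a solvable group, which must then be shown to be nilpotent. In case (iii) this takes a theorem of Mostow on lattices in solvable groups, followed by an analysis of the rational structures on quasi-abelian Lie algebras.

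Here all three cases come from one statement, Theorem \ref{Thm:Straighten}: \emph{every map from $M$ to a nilmanifold is homotopic to an equivariant map}. It follows from the solvability of $\Delta u=f$ and the single identity \eqref{Eq:Key}. Applying it to the identity map gives (i). Applying it to the Albanese map $M\to\T^{b_{1}(M)}$ shows that in cases (ii) and (iii) the manifold is a principal torus bundle over a torus. So $M$ is already a nilmanifold, case (i) applies, and $G$ is read off from the curvature of the bundle. No cochain complex, group-valued cocycle or solvable group is needed. For Theorem \ref{ThmA}, an integration by parts replaces the passage to a Heisenberg factor and its Schr\"odinger representations.

\begin{remark}
Several ingredients come from earlier work. Theorem \ref{Thm:Straighten} is a version for maps of \cite[Lemma 4.2]{S}, and for flows and torus targets it is in \cite{RHRH}. Induction along the central series, in terms of Maurer-Cartan forms, was used for cocycles by H.~Maruhashi \cite{Maruhashi}. The linear part of \eqref{Eq:Key} is the degree one case of \cite[Lemma 3.4]{S}. R.~Palais and T.~Stewart \cite{PS} showed that principal torus bundles over tori are nilmanifolds, and torus bundles over tori appear in the work of G.~Chatelet and H.~Rosenberg \cite{CR} on actions of codimension one. None of these results is assumed below. We use only textbook analysis, topology and Lie theory.
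\end{remark}

\begin{remark}
Connectedness and orientability of $M$ are implicit in \cite{S}. That paper also computes the higher cohomology of GH actions, proves tame estimates, and finds nilmanifolds without GH actions. We do not revisit those results.
\end{remark}

\section{Background and notation}

\subsection{Nilmanifolds}\label{SubSec:Nil}

Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$. Put $\g_{1}=\g$, $\g_{r+1}=[\g,\g_{r}]$ and $G_{r}=\exp\g_{r}$. The \emph{step} $\ell$ is the last index with $\g_{\ell}\neq0$. A \emph{nilmanifold} is a quotient $\Gamma\backslash G$ by a discrete cocompact subgroup. Elements of $\g$ are left-invariant vector fields, so they descend to $\Gamma\backslash G$. A left-invariant volume form also descends, and right translations preserve it because $\Ad$ is unipotent. A \emph{translation action} is an action $(\mathbf{t},x)\mapsto x\exp\rho(\mathbf{t})$, where $\rho:\R^{k}\to\g$ is linear with abelian image.

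We use two standard facts.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} For each $r$, the group $\Gamma\cap G_{r}$ is cocompact in $G_{r}$, and its logarithms span $\g_{r}$ \cite[Sections 5.1 and 5.2]{CG}.
\item\label{N2} If $\g$ is a Lie algebra of vector fields on $M$ and evaluation $\g\to T_{x}M$ is bijective for every $x$, then $M\cong\Gamma\backslash G$ for some $\Gamma$. Indeed, $\g$ integrates to a right action of $G$ \cite[Theorem 20.16]{Lee}, which has open orbits and discrete stabilizers.
\end{enumerate}

\subsection{The Maurer-Cartan form}

Let $\omega$ be the $\g$-valued $1$-form, on $G$ or on $\Gamma\backslash G$, with $\omega(W)=W$ for all $W\in\g$. Given commuting vector fields $X_{1},\dots,X_{k}$ on $M$ and a map $h:M\to\Gamma\backslash G$, we call
\[
a_{j}=(h^{*}\omega)(X_{j}):M\to\g
\]
the \emph{velocities} of $h$. Pulling back the equation $\dd\omega(W,W')=-[\omega(W),\omega(W')]$ gives
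\begin{equation}\label{Eq:MC}
X_{i}a_{j}-X_{j}a_{i}=-[a_{i},a_{j}].
\end{equation}
For $\varphi:M\to G$ the product rule reads $(h\varphi)^{*}\omega=\Ad(\varphi^{-1})h^{*}\omega+\varphi^{*}\omega$. Take $\varphi=\exp(-u)$ with $u:M\to\g_{r}$. Every bracket involving $u$ lies in $\g_{r+1}$, so modulo $\g_{r+1}$ we have $\Ad(\varphi^{-1})\equiv{\rm id}$ and $\varphi^{*}\omega\equiv-\dd u$. Hence the velocities $a_{j}'$ of $h\exp(-u)$ satisfy
\begin{equation}\label{Eq:Gauge}
a_{j}'\equiv a_{j}-X_{j}u\pmod{\g_{r+1}}.
\end{equation}

\section{Consequences of global hypoellipticity}

From now on $\alpha$ is a GH action of $\R^{k}$ on $M$, and \emph{invariant} means $\alpha$-invariant. Functions in $C^{\infty}(M)$ are complex valued, and $\norm{\cdot}_{n}$ is the $C^{n}$-norm.

\subsection{Inverting the orbitwise laplacian}

The two lemmas of this subsection are known, and we prove them to keep the paper self-contained. For the first see \cite{GW,D,DTW,S}. The second is proved by a standard argument, versions of which appear in \cite{CC,Forni,AFR,S,E}.

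\begin{lemma}\label{L:Minimal}
The action $\alpha$ is minimal and preserves a volume form $\mu$ of mass one. The kernel of $\Delta$ in $C^{\infty}(M)$ consists of the constants.
\end{lemma}

\begin{proof}
Let $K$ be a minimal set. Since $\R^{k}$ is abelian, $K$ carries an invariant probability measure $\mu$. We have $\Delta'\mu=0$, so $\mu$ is a smooth $d$-form. The set $U\subset K$ where this form does not vanish is non-empty, invariant and open in $M$. Minimality of $K$ gives $U=K$, and connectedness of $M$ gives $U=K=M$. If $\Delta u=0$, then $\sum_{j}\int|X_{j}u|^{2}\mu=\int\overline{u}\,\Delta u\,\mu=0$. So $u$ is invariant, and therefore constant.
\end{proof}

Thus $\int X_{j}u\,\mu=0$ and $\Delta'(u\mu)=(\Delta u)\mu$ for all $u\in C^{\infty}(M)$. By minimality, an invariant form that vanishes at one point vanishes everywhere. In particular, every invariant $d$-form is a constant multiple of $\mu$. Let $C_{0}^{\infty}(M)$ be the space of smooth functions with $\mu$-average zero.

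\begin{lemma}\label{L:Solve}
There are $C$ and $N$ such that
\begin{equation}\label{Eq:Estimate}
\norm{u}_{0}\leq C\norm{\Delta u}_{N},\qquad u\in C_{0}^{\infty}(M),
\end{equation}
and $\Delta u=f$ has a smooth solution for every $f\in C_{0}^{\infty}(M)$.
\end{lemma}

\begin{proof}
The space $C^{\infty}(M)$ is complete for the family of norms $\norm{u}_{0}+\norm{\Delta u}_{n}$, $n\geq0$. Indeed, if $u_{m}\to u$ uniformly and $\Delta u_{m}\to f$ in $C^{\infty}(M)$, then $\Delta'(u\mu)=f\mu$, so $u$ is smooth and $\Delta u=f$. By the open mapping theorem these norms define the usual topology. Hence $\norm{u}_{1}\leq C_{0}(\norm{u}_{0}+\norm{\Delta u}_{N})$ for some $C_{0}$ and $N$.

If \eqref{Eq:Estimate} fails for this $N$ and every $C$, there are $u_{m}\in C_{0}^{\infty}(M)$ with $\norm{u_{m}}_{0}=1$ and $\norm{\Delta u_{m}}_{N}\to0$. They are bounded in $C^{1}$, so a subsequence has a uniform limit $u$. Since $\Delta'(u\mu)=0$, the function $u$ is smooth, and it is constant by Lemma \ref{L:Minimal}. This is impossible, because $u$ has average zero and norm one.

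Let $f\in C_{0}^{\infty}(M)$. For $v\in C^{\infty}(M)$, applying \eqref{Eq:Estimate} to $v-\int v\mu$ gives $|\int vf\mu|\leq C\norm{f}_{0}\norm{\Delta v}_{N}$. So $\Delta v\mapsto\int vf\mu$ is well defined, and by the Hahn-Banach theorem it extends to a distribution $D$. As $\Delta'D=f\mu$, we have $D=u\mu$ with $u$ smooth, and $\Delta u=f$.
\end{proof}

By taking coordinates and real parts, we may apply both lemmas to functions with values in a finite dimensional real vector space.

\subsection{Equivariant maps to nilmanifolds}

We call $h:M\to\Gamma\backslash G$ \emph{equivariant} if it intertwines $\alpha$ with some translation action, that is, $h(\alpha(\mathbf{t})x)=h(x)\exp\rho(\mathbf{t})$.

\begin{theorem}\label{Thm:Straighten}
Every map $h$ from $M$ to a nilmanifold $\Gamma\backslash G$ is homotopic to an equivariant map.
\end{theorem}

\begin{proof}
Suppose that the velocities $a_{j}$ of $h$ are constant modulo $\g_{r}$, which is no restriction for $r=1$. Then each $X_{i}a_{j}$ takes values in $\g_{r}$ and has average zero. By Lemma \ref{L:Solve} there is $u:M\to\g_{r}$ with $\Delta u=-\sum_{i}X_{i}a_{i}$. The generators commute, so \eqref{Eq:MC} gives
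\begin{equation}\label{Eq:Key}
\Delta(a_{j}-X_{j}u)=-\sum_{i}X_{i}(X_{i}a_{j}-X_{j}a_{i})=\sum_{i}\bigl([X_{i}a_{i},a_{j}]+[a_{i},X_{i}a_{j}]\bigr).
\end{equation}
The right-hand side takes values in $\g_{r+1}$. By Lemma \ref{L:Minimal}, the function $a_{j}-X_{j}u$ is constant modulo $\g_{r+1}$. By \eqref{Eq:Gauge}, the same holds for the velocities of $h\exp(-u)$, which is homotopic to $h$ through the maps $h\exp(-\tau u)$, $0\leq\tau\leq1$.

After $\ell$ such steps we reach a map with constant velocities $a_{j}\in\g$, and these commute by \eqref{Eq:MC}. This map sends integral curves of $X_{j}$ to integral curves of $a_{j}$, so it is equivariant with $\rho(\mathbf{t})=\sum_{j}t_{j}a_{j}$.
\end{proof}

\subsection{The Albanese map}

Put $b=b_{1}(M)$, and identify alternating forms on $\R^{b}$ with constant forms on $\T^{b}$. The abelian case of Theorem \ref{Thm:Straighten} recovers the fibration of \cite{RHRH} and \cite[Theorem 3.4]{S}.

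\begin{lemma}\label{L:Albanese}
There is a submersion $s:M\to\T^{b}$, surjective on fundamental groups, and a linear map $\rho:\R^{k}\to\R^{b}$ such that $s(\alpha(\mathbf{t})x)=s(x)+\rho(\mathbf{t})$. Every closed invariant real $1$-form is $s^{*}\xi$ for some $\xi\in(\R^{b})^{*}$.
\end{lemma}

\begin{proof}
Integrate closed $1$-forms dual to a basis of $H_{1}(M;\Z)$ modulo torsion. This gives a map $s:M\to\T^{b}$ that is surjective on $\pi_{1}$ and bijective on $H^{1}(\,\cdot\,;\R)$. By Theorem \ref{Thm:Straighten} we may take it to be equivariant. For non-zero $\xi\in(\R^{b})^{*}$, the form $s^{*}\xi$ is invariant and not exact, so it vanishes nowhere. This says that $s$ is a submersion. If $\theta$ is closed and invariant, then $\theta-s^{*}\xi=\dd u$ for some $\xi$ and some real function $u$. This invariant form vanishes at a maximum of $u$, hence everywhere.
\end{proof}

The next lemma reduces cases (ii) and (iii) to case (i). The middle paragraph of its proof establishes the result of Palais and Stewart \cite{PS} mentioned in the introduction.

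\begin{lemma}\label{L:Bundle}
Let $V$ be a vector space of commuting invariant vector fields such that evaluation is an isomorphism $V\to\ker D_{x}s$ for every $x$. Then $M\cong\Gamma\backslash G$, where $\g=\R^{b}\oplus V$ has the bracket
\[
[(y,v),(y',v')]=(0,B(y,y'))
\]
for an alternating bilinear map $B:\R^{b}\times\R^{b}\to V$. Moreover, $B$ maps $\Z^{b}\times\Z^{b}$ into a lattice $\Lambda\subset V$, and it vanishes on $\rho(\R^{k})\times\rho(\R^{k})$.
\end{lemma}

\begin{proof}
The additive group $V$ acts on $M$ by time-one maps. Its orbits are open in the fibers of $s$, so they are the components of the fibers, and they are compact. The fixed set of any $v\in V$ is closed and invariant, hence empty or all of $M$. Thus all points have the same stabilizer, a lattice $\Lambda$, and the torus $T=V/\Lambda$ acts freely. The map $M/T\to\T^{b}$ induced by $s$ is a covering that is surjective on $\pi_{1}$, so it is a diffeomorphism. That is, $s$ is a principal $T$-bundle.

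Let $\eta$ be a $V$-valued connection form. Its curvature is a closed $2$-form on $\T^{b}$, and so is cohomologous to a constant form. After adding to $\eta$ the pullback of a $1$-form, we have $\dd\eta=-s^{*}B$ with $B$ constant. The horizontal lifts $\widehat{y}$ of the constant fields $y\in\R^{b}$ commute with $V$. The bracket $[\widehat{y},\widehat{y}']$ is vertical, and $\eta([\widehat{y},\widehat{y}'])=-\dd\eta(\widehat{y},\widehat{y}')=B(y,y')$. So the lifts and $V$ span the stated nilpotent Lie algebra, and \ref{N2} applies.

For $y,y'\in\Z^{b}$, the elements $\exp\widehat{y}$ and $\exp\widehat{y}'$ preserve each fiber and commute with $T$. They therefore act on each fiber as elements of $T$. Their commutator $\exp B(y,y')$ acts trivially, so $B(y,y')\in\Lambda$. Finally, for standard basis vectors $e_{i},e_{j}\in\R^{k}$, the constant
\[
B(\rho(e_{i}),\rho(e_{j}))=-\dd\eta(X_{i},X_{j})=X_{j}(\eta(X_{i}))-X_{i}(\eta(X_{j}))
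\]
has average zero, so it is zero.
\end{proof}

\section{Rigidity}

We prove the three cases of Theorem \ref{ThmB} in order. Theorem \ref{ThmA} is proved after the first.

\subsection{Proof of Theorem \ref{ThmB} (i): Actions and flows on nilmanifolds}

\begin{proof}[Proof of Theorem \ref{ThmB} (i)]
Let $M=\Gamma\backslash G$, and let $\nu$ be a volume form preserved by right translations. By Theorem \ref{Thm:Straighten} the identity is homotopic to an equivariant map $h:M\to\Gamma\backslash G$. The form $h^{*}\nu$ is invariant and $\int h^{*}\nu=\int\nu\neq0$, so it vanishes nowhere. Thus $h$ is a covering. It is surjective on $\pi_{1}$, so it is a diffeomorphism, and it conjugates $\alpha$ to a translation action on the same nilmanifold $\Gamma\backslash G$.
\end{proof}

For Theorem \ref{ThmA} it remains to treat homogeneous flows. The next lemma is due to Flaminio and Forni \cite{FF}, who prove much more using Kirillov theory. We keep their choice of a vector $Y\in\g_{\ell-1}$ with $[X,Y]\neq0$. In place of representations we use decay of correlations by shearing, an idea familiar from horocycle flows \cite{Marcus,FU}.

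\begin{lemma}\label{L:Nilflow}
If the flow of $X\in\g$ on $M=\Gamma\backslash G$ is {\rm GH}, then $G$ is abelian.
\end{lemma}

\begin{proof}
Suppose that $\ell\geq2$. By \ref{N1}, $T=G_{\ell}/(\Gamma\cap G_{\ell})$ is a torus, and there is a non-central $Y\in\g_{\ell-1}$ with $\gamma=\exp Y\in\Gamma$. Since $G_{\ell}$ is central, $p\mapsto p\gamma p^{-1}\gamma^{-1}$ is a homomorphism $G\to G_{\ell}$. It sends $\exp W$ to $\exp[W,Y]$ and $\Gamma$ into $\Gamma$, so it descends to a non-constant map $M\to T$. By minimality this map is not invariant under the flow. Hence the central vector $Z=[X,Y]$ is non-zero.

Take a smooth function not annihilated by $Z$ and expand it in a Fourier series for the action of $T$. One of the terms is a non-zero element $f$ of
\[
E=\{w\in C^{\infty}(M):Zw=i\lambda w\}
\]
for some real $\lambda\neq0$. The form $\mu$ is the Haar volume, so $f$ has average zero, and elements of $\g$ are skew-symmetric for $\langle v,w\rangle=\int v\overline{w}\mu$.

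Let $U_{t}v(x)=v(x\exp tX)$. From $\Ad(\exp tX)Y=Y+tZ$ we get $tZU_{t}=U_{t}Y-YU_{t}$. Therefore
\[
i\lambda t\,\langle U_{t}v,w\rangle=\langle U_{t}Yv,w\rangle+\langle U_{t}v,Yw\rangle,\qquad v\in C^{\infty}(M),\ w\in E.
\]
Since $YE\subset E$, we can apply this twice to obtain $\langle U_{t}v,w\rangle=O(t^{-2})$ as $|t|\to\infty$.

By Lemma \ref{L:Solve}, the image of $X$ contains $C_{0}^{\infty}(M)$. For $\sigma\in\R$ the same holds for $X+\sigma Z=\Ad(\exp(-\sigma Y))X$, which is conjugate to $X$ by a right translation. Write $f=(X+\sigma Z)u_{\sigma}$ with $u_{\sigma}$ smooth. Then
\[
\int_{\R}e^{i\lambda\sigma t}\langle U_{t}f,f\rangle\,\dd t=\int_{\R}\frac{\dd}{\dd t}\Bigl(e^{i\lambda\sigma t}\langle U_{t}u_{\sigma},f\rangle\Bigr)\dd t=0.
\]
So the continuous integrable function $t\mapsto\langle U_{t}f,f\rangle$ has zero Fourier transform and vanishes identically. At $t=0$ this contradicts $f\neq0$.
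\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The square of a globally hypoelliptic operator is globally hypoelliptic, so the flow of $X$ is GH. It is minimal, hence locally free. By Theorem \ref{ThmB} (i) and Lemma \ref{L:Nilflow}, $X$ is smoothly conjugate to a constant field $\mathbf{v}$ on $\T^{d}$. For non-zero $\mathbf{n}\in\Z^{d}$, the estimate \eqref{Eq:Estimate} with $u=e^{2\pi i\mathbf{n}\cdot x}$ gives $1\leq C'|\mathbf{v}\cdot\mathbf{n}|^{2}\norm{\mathbf{n}}^{N}$, with $C'$ independent of $\mathbf{n}$. So $\mathbf{v}$ is diophantine.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB} (ii): Large first Betti number}

By case (i), it suffices in the remaining cases to show that $M$ is diffeomorphic to $\Gamma\backslash G$ with $G$ as stated. The vertical field used here is the one from \cite[Section 4.2]{S}, which follows \cite{Forni}.

\begin{proof}[Proof of Theorem \ref{ThmB} (ii)]
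Since $s$ is a submersion, $b\leq d$. If $b=d$, apply Lemma \ref{L:Bundle} with $V=0$ to get $G=\R^{d}$. If $b=d-1$, define a vector field $Z$ by
\[
\iota_{Z}\mu=s^{*}(\dd x_{1}\wedge\dots\wedge\dd x_{d-1}).
\]
The form on the right is invariant, vanishes nowhere, and has kernel $\ker Ds$. So $Z$ is invariant and spans $\ker Ds$, and Lemma \ref{L:Bundle} applies with $V=\R Z$. Now $B$ is a scalar alternating form, say of rank $2g$. Its symplectic normal form gives $G\cong H^{g}\times\R^{n}$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB} (iii): Orbits of codimension at most one}

The form $\theta$ below appears in \cite[Section 4.3]{S}. The argument becomes short once one uses that it is closed.

\begin{proof}[Proof of Theorem \ref{ThmB} (iii)]
Local freeness gives $k\leq d$. If $k=d$ the orbits are open, so $M$ is a single orbit and hence a torus. Let $k=d-1$, and put $\theta=\iota_{X_{1}}\cdots\iota_{X_{k}}\mu$. By Cartan's formula, contracting a closed invariant form with one of the commuting fields $X_{j}$ gives a closed invariant form. So $\theta$ is closed and invariant, and $\theta=s^{*}\xi$ by Lemma \ref{L:Albanese}.

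By local freeness, $X_{1},\dots,X_{k}$ form a basis of $\ker\theta$ at every point. It follows that $\xi\neq0$ and $\rho(\R^{k})=\ker\xi$. Since $\ker Ds\subset\ker\theta$, it also follows that
\[
V=\Bigl\{\sum_{j}t_{j}X_{j}:\rho(\mathbf{t})=0\Bigr\}
\]
satisfies the hypothesis of Lemma \ref{L:Bundle}. Thus $M$ is a nilmanifold, and it remains to identify $B$.

Let $B_{1},\dots,B_{m}$ be the coordinates of $B$ in a basis of $\Lambda$. They are integral alternating forms whose restrictions to $\ker\xi$ vanish, so $B_{j}=\xi\wedge\beta_{j}$ for some $\beta_{j}\in(\R^{b})^{*}$. If $B_{j}\neq0$, the plane
\[
{\rm span}(\xi,\beta_{j})=\{B_{j}(y,\cdot):y\in\R^{b}\}
\]
is rational. If two of the $B_{j}$ were linearly independent, their planes would be distinct, so the line $\R\xi$ in which they meet would be rational. After rescaling $\xi$ to be integral, $e^{2\pi i\xi(s(x))}$ would be a non-constant invariant function, contrary to minimality. So all $B_{j}$ are multiples of one form $\xi\wedge\beta$, and $B=(\xi\wedge\beta)\otimes Z$ for some $Z\in V$. This gives $G\cong\R^{d}$ if $B=0$, and $G\cong H^{1}\times\R^{d-3}$ otherwise.
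\end{proof}

\end{document}
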